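\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\smallskip\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\bM{{\mathbb M}}
\def\bE{{\mathbb E}}
\def\cC{{\mathscr C}}
\def\cD{{\mathscr D}}
\def\cM{{\mathscr M}}
\def\cQ{{\mathscr Q}}
\def\cU{{\mathscr U}}
\def\cV{{\mathscr V}}
\def\cX{{\mathscr X}}
\def\O{{\mathscr O}}
\def\reg{{\mathrm{reg}}}
\def\cl{{\mathrm{cl}}}
\def\NS{{\mathrm{NS}}}
\def\Pic{{\mathrm{Pic}}}
\def\Spec{{\mathrm{Spec}\,}}
\def\ord{{\mathrm{ord}}}
\def\lra{\longrightarrow}
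\def\ot{\otimes}
\def\op{\oplus}
\def\wt#1{\widetilde{#1}}
\def\ol#1{\overline{#1}}

\begin{document}
\title{The image of Beilinson's regulator on $K_1$ of a very general elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective surface over $\C$. On the weight two part of $K_1(X)$,
Beilinson's regulator (\cite{Be}) is a map
\[
\reg:H^3_\cM(X,\Q(2))\lra H^3_\cD(X,\Q(2)).
\]
Our aim is to determine its image when $X$ is a very general elliptic surface with $p_g\geq 2$.
By an {\it elliptic surface} we shall always mean an elliptic fibration $f:X\to C$ with a section
which has at least one singular fiber, and whose singular fibers are irreducible nodal curves.
We write $q$ for the genus of $C$ and $\chi=\chi(\O_X)$. There are $12\chi$ singular fibers, and
$p_g=\chi+q-1$.

\medskip

The regulators of the {\it decomposable} elements, those coming from $\C^\times\ot\Pic(X)$, form a
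copy of $\C^\times\ot\NS(X)_\Q$. The Noether--Lefschetz problem for $K_1$ asks what else lies in
the image when $X$ is very general in its moduli space. A closely related question is Beilinson's
{\it Hodge-$\cD$-conjecture} (see \cite{J}), which asserts that the real regulators span
$H^{1,1}(X,\R(1))$.
Two opposite kinds of behavior are known. For a very general surface of degree $\geq5$ in $\P^3$
there is nothing else in the image, and the conjecture is false. This was proved by
M\"uller-Stach \cite{MS} along the lines of Nori's connectivity theorem \cite{N}; see also
\cite{CL2}. For general K3 and abelian surfaces the conjecture is true by Chen and Lewis
\cite{CL1}, and for a very general Jacobian of genus two the image has infinite rank modulo
decomposables by Collino \cite{Co}.
Elliptic surfaces of Kodaira dimension one lie between these cases. Each nodal fiber $D_a$ carries
an element $\xi_a\in H^3_\cM(X,\Q(2))$. Asakura \cite{A1}, \cite{A2} computed the regulators of
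such elements and showed that they are nonzero in many cases. As far as we know, no upper bound
for the image has been obtained.

We prove that the nodal fibers account for everything. If $X$ is very general and $p_g\geq2$, then
\[
\mathrm{Im}(\reg)=\bigl(\C^\times\ot\NS(X)_\Q\bigr)\op\bigoplus_{a=1}^{12\chi}\Q\cdot\reg(\xi_a)
\]
(Theorem \ref{main}). So the image has finite nonzero rank modulo decomposables, a behavior of
which we know no earlier example. We also compute the rank of the real regulator. This decides the
Hodge-$\cD$-conjecture for $K_1$ of a sufficiently general elliptic surface, for all $\chi$ and $q$:
{\it it holds if and only if $q\leq\chi+1$} (Cor.\,\ref{main-cor}).

As in the work of Nori and M\"uller-Stach, we spread a cycle out over a family and study its Betti
class on the total space. We use the critical values of the $j$-invariant as coordinates on the
moduli space, a point of view developed by Shepherd-Barron \cite{SB} for the Torelli problem.
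The main new step is to cut the total space along the level sets of $j$, rather than along the
surfaces of the family. On a level set the elliptic curve is constant up to sign. The differential
forms on the level sets are sections of a vector bundle $\cQ$ whose restriction to $C$ is a sum of
line bundles of degree $\leq1$, and this forces the Betti class to vanish away from the nodal fibers.

\medskip

Here is the plan of the paper. In \S\ref{reg-sect} we recall the regulator and define the
elements $\xi_a$. In \S\ref{fam-sect} we prove the vanishing statements on which the main theorem
rests. The theorem is stated and proved in \S\ref{main-sect}, and \S\ref{ex-sect} contains
examples. A lemma on vector bundles over the moduli stack of elliptic curves is deferred to the
appendix, \S\ref{app-sect}.

\section{Regulator map and nodal fibers}\label{reg-sect}
Cohomology has $\Q$-coefficients unless others are indicated. If an involution acts on a
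$\Q$-vector space $M$, we write $M^\pm$ for the two eigenspaces.

\subsection{Regulator and Betti class}
For a smooth variety $Y$ over $\C$ the regulator
$\reg:H^3_\cM(Y,\Q(2))\to H^3_\cD(Y,\Q(2))$ commutes with pull-back. Its target lies in a
functorial exact sequence (\cite{EV})
\begin{equation}\label{DB}
0\to\frac{H^2(Y,\C)}{F^2+H^2(Y,\Q(2))}\to H^3_\cD(Y,\Q(2))\to
F^2H^3(Y,\C)\cap H^3(Y,\Q(2))\to0 .
\end{equation}
The image $\cl(\xi)$ of $\reg(\xi)$ in the last group is the {\it Betti class} of $\xi$.
For a Hodge structure $H$ of weight $2$ put
\[
J(H):=H_\C/(F^2+H_\Q(2)),\qquad J_\R(H):=H_\C/(F^2+H_\R(2)).
\]
Then $\dim_\R J_\R(H)=\dim_\C H^{1,1}$. If $Y$ is projective, then
$H^3_\cD(Y,\Q(2))=J(H^2(Y))$. The {\it real regulator} $\reg_\R$ is the composition of $\reg$
with the projection to $J_\R(H^2(Y))\cong H^{1,1}(Y,\R(1))$.

\subsection{The elements $\xi_a$}\label{nodal-sect}
An elliptic surface $f:X\to C$ is given by a Weierstrass equation $y^2=4x^3-g_2x-g_3$. Here $L$ is
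a line bundle of degree $\chi\geq1$ on $C$, $g_2\in H^0(L^4)$, $g_3\in H^0(L^6)$, and the zero
divisor $\Sigma$ of $\Delta=g_2^3-27g_3^2$ is reduced. We have $f_*\omega_{X/C}=L$ and
$R^1f_*\O_X=L^{-1}$. Put
\[
C^\circ:=C\setminus\Sigma,\qquad V:=R^1f_*\Q|_{C^\circ},\qquad N:=10\chi+2q-2 .
\]
The inversion $\iota:y\mapsto-y$ acts by $-1$ on $V$ and trivially on $R^0f_*\Q$ and $R^2f_*\Q$.
Therefore
\begin{equation}\label{minus}
H^k(f^{-1}(W))^-=H^{k-1}(W,V)\qquad\text{for every subvariety }W\subset C^\circ ,
\end{equation}
and the same holds for a smooth family of elliptic curves over any base.

Since $X/\iota$ is a $\P^1$-bundle over $C$, the space $H^2(X)^+$ is spanned by the zero section
and a fiber. Hence $J(H^2(X)^+)$ consists of regulators of decomposable elements. We put
\[
H:=H^2(X)^-,\qquad H^\circ:=H^2(f^{-1}(C^\circ))^-=H^1(C^\circ,V).
\]
The Hodge numbers of $H$ are $(p_g,N,p_g)$. As $H^3(X)^-=0$, localization gives an exact sequence
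of mixed Hodge structures
\begin{equation}\label{ext}
0\lra H\lra H^\circ\lra\Q(-2)^{\op12\chi}\lra0 .
\end{equation}
The space $F^2H^\circ$ consists of the 2-forms with logarithmic poles along the singular fibers.
Thus
\begin{equation}\label{dims}
\begin{gathered}
F^2H^\circ=H^0(C,\Omega^1_C(\Sigma)\ot L),\qquad \dim F^2H^\circ=13\chi+q-1,\\
\dim F^1H^\circ/F^2H^\circ=N,\qquad \dim H^\circ=24\chi+4q-4 .
\end{gathered}
\end{equation}

Let $D_a$ $(1\leq a\leq12\chi)$ be the singular fibers. Choose a group isomorphism $t_a$ from the
smooth locus of $D_a$ to $\G_m$. On the normalization of $D_a$ the zero and the pole of $t_a$ both
lie over the node, so the pair $(D_a,t_a)$ defines an element
\[
\xi_a\in H^3_\cM(X,\Q(2))^- .
\]
Up to sign, $\reg(\xi_a)\in J(H)$ is the class of the extension obtained by restricting \eqref{ext}
to the $a$-th summand (see \cite{A1} Theorem 2.1). Consequently \eqref{ext} induces isomorphisms
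\begin{align}
F^2H^\circ\cap H^\circ_\Q&\cong
\Bigl\{(c_a)\in\Q^{12\chi}\ \Big|\ \sum c_a\reg(\xi_a)=0\Bigr\},\label{kerQ}\\
F^2H^\circ\cap H^\circ_\R&\cong
\Bigl\{(c_a)\in\R^{12\chi}\ \Big|\ \sum c_a\reg_\R(\xi_a)=0\Bigr\}.\label{kerR}
\end{align}

\section{Families with freely moving critical values}\label{fam-sect}
\subsection{Notation}\label{not-sect}
The function $j=1728g_2^3/\Delta$ has degree $12\chi$ on $C$, so its ramification divisor has degree
$24\chi+2q-2$. The fibers over $0$ and $1728$ contribute at least $8\chi$ and $6\chi$. Hence $j$ has
at most $N$ critical values in $\C\setminus\{0,1728\}$. If it has exactly $N$, then $g_2$ and $g_3$
have simple zeros, and over each of the $N$ values there is just one critical point, which is simple.

Let $S$ be a smooth connected affine variety over $\C$, and let
\[
\cX\overset{f}{\lra}\cC\overset{\pi}{\lra}S
\]
be a family of elliptic surfaces $X_s\to C_s$, given by Weierstrass data $(L,g_2,g_3)$ on $\cC$.
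We call the family {\it full} if the following conditions hold.
\begin{enumerate}
\item[\bf(F1)] There are sections $r_1,\ldots,r_N$ of $\pi$ such that, for every $s$, the $r_i(s)$
are critical points of $j|_{C_s}$ with distinct values $u_i(s)\in\C\setminus\{0,1728\}$.
\item[\bf(F2)] The morphism $(u_1,\ldots,u_N):S\to\A^N$ is smooth.
\item[\bf(F3)] The nodal fibers $D_a$ and the isomorphisms $t_a$ are defined over $S$.
\end{enumerate}
A dense open part of the moduli stack of elliptic surfaces is covered by full families
(\S\ref{moduli-sect}). Fullness is preserved by a smooth base change $S'\to S$ with $S'$ connected
and affine. By {\bf(F3)} we have elements $\xi_a\in H^3_\cM(\cX,\Q(2))^-$.

Throughout \S\ref{fam-sect} we fix a full family, and use the following notation.
\begin{itemize}
\item $\cC^\circ:=\{\Delta\ne0\}\subset\cC$, $\cU:=f^{-1}(\cC^\circ)$, and $V:=R^1f_*\Q$ on
$\cC^\circ$. The image of $r_i$ is also denoted by $r_i$.
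\item $\bM:=[(\A^2\setminus0)/\G_m]$, with weights $(4,6)$, is the moduli stack of stable elliptic
curves, and $\bE\to\bM$ is the universal curve.
\item $\varphi:\cC\to\bM$ is the classifying morphism. Thus $L=\varphi^*\O(1)$ and
$\cX=\cC\times_\bM\bE$.
\item A property holds for {\it very general} $s\in S$ if it holds outside a countable union of
locally closed complex analytic subsets of positive codimension.
\end{itemize}

\subsection{The bundle $\cQ$ and the vector fields $\partial_i$}\label{Q-sect}
By {\bf(F1)}, $\varphi|_{C_s}$ is \'etale away from the points $r_i(s)$. Along $r_i$ we have
$dj=du_i$, which is nonzero by {\bf(F2)}. Hence $\varphi$ is smooth. We put
\[
\cQ:=\Omega^1_{\cC/\bM}.
\]
On a small analytic open subset of $S$, complete $u_1,\ldots,u_N$ to a coordinate system
$u_1,\ldots,u_m$. Away from the $r_i$, these functions and a local coordinate of $\bM$ form a
coordinate system on $\cC$. Let $\partial_i$ be the vector field $\partial/\partial u_i$ in these
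coordinates. It is the lift of $\partial/\partial u_i$ which is tangent to the fibers of $\varphi$.
It acts on the sections of any vector bundle pulled back from $\bM$, killing the pulled-back
sections. In particular it kills $j$, $g_2$ and $g_3$.

Near $r_i$ choose a function $z$ with $j=u_i+z^2$. Then $j$, $z$ and the $u_k$ $(k\neq i)$ are
coordinates on $\cC$, and in these coordinates
\begin{equation}\label{local}
\partial_i=-\frac{1}{2z}\frac{\partial}{\partial z},\qquad
\partial_k=\frac{\partial}{\partial u_k}\quad(k\ne i).
\end{equation}
So $\partial_i$ has a simple pole along $r_i$, is holomorphic elsewhere, and is tangent to the other
$r_k$. Since $du_i=-2z\,dz$ in $\cQ$, we have, locally over $S$,
\begin{equation}\label{Qsplit}
\cQ=\bigoplus_{i\leq N}\O_\cC(r_i)\,du_i\ \op\ \bigoplus_{i>N}\O_\cC\,du_i .
\end{equation}
By a {\it $u_i$-disc} we mean a small disc in $S$ on which the coordinates other than $u_i$ are
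constant.

\begin{lem}\label{descent}
Let $i\leq N$, let $S_1$ be a $u_i$-disc and let $k$ be an odd integer. If a meromorphic section
$\sigma$ of $L^k$ on $\pi^{-1}(S_1)$ satisfies $\partial_i\sigma=0$, then $\sigma=0$.
\end{lem}
\begin{pf}
Suppose $\sigma\ne0$, and choose $s\in S_1$ such that $\sigma$ restricts to a nonzero meromorphic
section on $C=C_s$. The meromorphic function $h=\sigma^2(g_2/g_3)^k$ is killed by $\partial_i$.
By \eqref{local} it is a function of $j$ alone near $r_i$. Let $C\to C'\to\P^1$ be the
factorization of $j$ which corresponds to the subfield $\C(j,h)\subset\C(C)$. Both $j$ and $h$ are
invariant under $z\mapsto-z$, so $C\to C'$ has degree $n\geq2$.

If $C'\to\P^1$ were ramified at a point over some $u_l(s)$, then the part of the ramification
divisor of $j$ over $u_l(s)$ would have degree at least $n$. But it has degree $1$. Hence
$C'\to\P^1$ is branched at most over $0$ and $1728$, and so it is totally ramified over both. Its
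degree then divides both $3$ and $2$. This shows $h\in\C(j)$, so that $h$ has even order at each zero
of $g_3$. However that order is $2\,\ord(\sigma)-k$, which is odd.
\end{pf}

\begin{prop}\label{vanish}
Suppose $p_g\geq2$. Then $H^0(\cC,L^{-k}\ot\bigwedge^b\cQ)=0$ for all odd $k\geq1$ and
$0\leq b\leq2$.
\end{prop}
\begin{pf}
For $I\subset\{1,\ldots,N\}$ put $r_I=\sum_{i\in I}r_i$. By \eqref{Qsplit} it is enough to show that
$H^0(C_s,L^{-k}(r_I))=0$ for general $s$ whenever $|I|\leq2$. If $k\geq3$ the degree is negative, so
let $k=1$. After shrinking $S$, all the numbers $h(I):=h^0(C_s,L^{-1}(r_I))$ are independent of $s$.
By Riemann--Roch, $r_I$ imposes $|I|-h(I)$ conditions on the $p_g$-dimensional space
$H^0(C_s,\Omega^1\ot L)$.

Suppose that $h(I)>0$ for some $I$ with $|I|\leq 2$, and take $I$ minimal. Then $h(I)=1$, and $r_I$
imposes at most one condition. As $p_g\geq2$, some nonzero section of $\Omega^1_{C_s}\ot L$ vanishes
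on $r_I$. It has $\chi+2q-2<N$ zeros, so it does not vanish at some $r_l$ with $l\notin I$. Therefore
$h(I\cup\{l\})=1$, and
\[
\pi_*L^{-1}(r_I)=\pi_*L^{-1}(r_I+r_l)
\]
is a line bundle on $S$. Let $\sigma$ be a local generator. By \eqref{local}, $\partial_l\sigma$ is
a section of $L^{-1}(r_I+r_l)$. Hence $\partial_l\sigma=c\,\sigma$ with $c$ a holomorphic function
on the base. Over a $u_l$-disc we can multiply $\sigma$ by a nowhere vanishing function of $u_l$ so
that $\partial_l\sigma=0$. This contradicts Lemma \ref{descent}.
\end{pf}

\subsection{Gauss--Manin connection and rational 2-forms}\label{GM-sect}
The spaces $H^\circ_s$ form a variation of mixed Hodge structure on $S$. Let $F^\bullet$ be its Hodge
bundles and $\nabla_i$ the Gauss--Manin derivative along $\partial/\partial u_i$. By \eqref{dims} a
section $\omega$ of $F^2$ can be evaluated at $r_i$. We regard $\omega(r_i)$ as a function on the
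base by means of a local trivialization.

We compute $\nabla_i\omega$ by means of $L$-valued 1-forms on $C_s$, that is, rational 2-forms on
$X_s$, with poles at the $r_i$. Such representatives of $F^1$ are those of \cite{A1} \S3.4. For the
pure part $H$, and under a numerical hypothesis, assertion (1) below is due to Shepherd-Barron
\cite{SB}.

\begin{prop}\label{GM}
\begin{enumerate}
\item[{\rm(1)}] Locally on $S$ there is a basis $e_1,\ldots,e_N$ of $F^1/F^2$ such that
$\nabla_i\omega\equiv\omega(r_i)\,e_i \bmod F^2$ for all sections $\omega$ of $F^2$ and all $i\leq N$.
\item[{\rm(2)}] For $i\leq N$, the bundle $F^2$ has no nonzero flat section over a $u_i$-disc.
\end{enumerate}
\end{prop}

Write $\cV=V\ot\O$ for the flat bundle attached to $V$. Its Hodge subbundle is $L$.

\begin{lem}\label{exact}
Fix $s$, and put $C=C_s$ and $R=\sum r_i(s)$. If
$\psi\in H^0(C,\Omega^1_C(\Sigma+2R)\ot L)$ has zero class in $H^1(C^\circ\setminus R,V_\C)$, then
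$\psi=0$.
\end{lem}
\begin{pf}
Write $\psi=\nabla v$ with $v$ a holomorphic section of $\cV$ on $C^\circ\setminus R$. At a point of
$\Sigma$ the form $\psi$ is logarithmic and the residue of $\nabla$ is nilpotent. So $v$ extends to a
section of Deligne's canonical extension, whose quotient by $L$ is $L^{-1}$.

Near $r_i$ let $e(j)$ be a frame of $L$ pulled back from $\bM$. In a flat trivialization of $\cV$ we
have $e(j)=e(u_i)+O(z^2)$. Being exact, $\psi$ has no residue, so
$\psi=(bz^{-2}+O(1))\,dz\ot e(j)$ for a constant $b$. Then $v=-bz^{-1}e(j)+O(1)$.
It follows that $v\bmod L$ is a holomorphic section of $L^{-1}$ on all of $C$, hence zero. Thus both
$v$ and $\nabla v$ take values in $L$. The Kodaira--Spencer map is nonzero because $j$ is not
constant, so $v=0$.
\end{pf}

\noindent{\it Proof of Prop.\,\ref{GM}.}
Write $\omega=\sigma\,dj$, where $\sigma$ is a meromorphic section of $L$. The flat bundle $\cV$ and
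its subbundle $L$ are pulled back from $\bM$, and $\partial_ij=0$. Taking the Lie derivative along
$\partial_i$, we see that $\nabla_i\omega$ is represented on $C_s^\circ\setminus R$ by the
$L$-valued form
\[
\psi_i(\omega):=(\partial_i\sigma)\,dj .
\]
Like $\omega$, this form is logarithmic at $\Sigma$, and it is holomorphic on
$C_s^\circ\setminus\{r_i\}$; at the points $r_k$ with $k\neq i$ this follows from \eqref{local}.
Near $r_i$ write $\omega=\alpha\,dz\ot e(j)$, so that $\sigma=\alpha\, e(j)/2z$. Then \eqref{local}
gives
\begin{equation}\label{polar}
\psi_i(\omega)=-\frac{\partial}{\partial z}\Bigl(\frac{\alpha}{2z}\Bigr)dz\ot e(j)
=\Bigl(\frac{\alpha(r_i)}{2z^2}+O(1)\Bigr)dz\ot e(j).
\end{equation}
The restriction $H^\circ_s\to H^1(C_s^\circ\setminus R,V)$ is injective. Hence $\nabla_i\omega$ lies
in $F^2$ at every point where $\omega(r_i)=0$. Since $\Omega^1_{C_s}(\Sigma)\ot L$ has no base point,
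we can choose locally $\omega_i$ with $\omega_i(r_i)=1$. Let $e_i\in F^1/F^2$ be the class of
$\nabla_i\omega_i$. Then the congruence in (1) holds.

If $\sum c_ie_i=0$ at $s$, then $\sum c_i\psi_i(\omega_i)$ is cohomologous to an element of $F^2$. By
Lemma \ref{exact} it is equal to that element, and \eqref{polar} gives $c_i=0$ for all $i$. Since
$F^1/F^2$ has rank $N$, this proves (1).

If $\omega$ is flat over a $u_i$-disc, then $\psi_i(\omega)=0$ by Lemma \ref{exact}. So
$\partial_i\sigma=0$, and $\sigma=0$ by Lemma \ref{descent}. This proves (2).
\hfill$\square$

\subsection{Cohomology of the level sets of $j$}\label{level-sect}
For $\tau\in\C\setminus\{0,1728\}$ put $Z_\tau:=j^{-1}(\tau)\subset\cC^\circ$. It is smooth, and it
is affine because it is finite over $S$. Let $E_\tau$ be an elliptic curve with invariant $\tau$,
regarded also as a point of $\bM$, and put
\[
\wt Z_\tau:=\cC\times_\bM\{E_\tau\}.
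\]
For any $B\to\bM$, a point of $\cC\times_\bM B$ includes an isomorphism between two stable elliptic
curves. Changing the sign of this isomorphism defines an involution $\epsilon$ of $\cC\times_\bM B$.
In particular $\wt Z_\tau\to Z_\tau$ is an \'etale double cover with involution $\epsilon$, over
which $\cX$ becomes $\wt Z_\tau\times E_\tau$, and
\begin{equation}\label{twist}
H^b(Z_\tau,V)\cong H^b(\wt Z_\tau)^-\ot H^1(E_\tau).
\end{equation}
We call an object {\it odd} if $\epsilon$ changes its sign.

\begin{prop}\label{H01}
Suppose $p_g\geq2$. Then $H^0(Z_\tau,V)=H^1(Z_\tau,V)=0$ for all but finitely many $\tau$.
\end{prop}
\begin{pf}
Let $\ol K$ be an algebraic closure of $\C(j)$. Choose an elliptic curve over $\ol K$ with invariant
$j$, and put $\wt Z:=\cC\times_\bM\Spec\ol K$. By \eqref{twist} and generic base change, it is enough
to show that $H^b(\wt Z,\Q_\ell)^-=0$ for $b=0,1$. The field $\ol K$ is the union of the function
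fields of smooth projective curves $B$ endowed with finite morphisms $B\to\bM$. For such a curve,
$\cC_B:=\cC\times_\bM B$ is smooth over $B$, and $\Omega^1_{\cC_B/B}$ is the pull-back of $\cQ$.
We use Lemma \ref{app-lem} of the appendix. It says that if $E$ is a vector bundle on $B$ with nef
dual, then $E$ and $\Omega^1_{\cC_B/B}\ot E$ have no nonzero odd section on $\cC_B$.

An odd locally constant function $\wt Z\to\Q$ is defined on the generic fiber of some $\cC_B$, and
it extends to $\cC_B$ because $\cC_B$ is smooth. By the lemma with $E=\O_B$ it is zero. This settles
the case $b=0$, and shows that $\epsilon$ preserves every component of $\wt Z$.

Suppose that $H^1(Z',\Q_\ell)^-\ne0$ for a component $Z'$. Let $\mathrm{alb}:Z'\to G$ be the
quasi-Albanese map (\cite{I}). Here $G$ is a semi-abelian variety, and $\mathrm{alb}^*$ is bijective
on $H^1$. The morphism $P:=\mathrm{alb}-\mathrm{alb}\circ\epsilon$ is odd. It is not constant,
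since it is nonzero on $H^1$. If its projection to the abelian quotient of $G$ is not constant, we
replace $G$ by that quotient. Otherwise the projection is a point of order at most $2$. Then $2P$
takes values in the toric part of $G$, and we compose $2P$ with a suitable character. Extending by
zero on the other components, we obtain in either case an odd morphism
\[
P:\wt Z\lra G,\qquad dP\neq0,
\]
where $G$ is an abelian variety or $\G_m$.

Choose $B$ so large that $G$ and $P$ are defined over $\C(B)$, and that $G$ has semistable reduction
in the abelian case. In that case $P$ extends to a morphism from $\cC_B$ to the N\'eron model of $G$,
since $\cC_B$ is smooth over $B$ (\cite{BLR}). Let $E$ be the Lie algebra of the N\'eron model. Its
dual is the Hodge bundle, which is nef by Griffiths' semipositivity theorem (\cite{G}; see also
\cite{Bo}). The relative differential of $P$ is a nonzero odd section of $\Omega^1_{\cC_B/B}\ot E$.

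If $G=\G_m$, then locally on $\cC_B$ the function $P$ is a unit times a power of a local parameter of
$B$, because the fibers of $\cC_B\to B$ are smooth. So $dP/P$ is a nonzero odd section of
$\Omega^1_{\cC_B/B}$. Both cases contradict Lemma \ref{app-lem}.
\end{pf}

\begin{prop}\label{H2}
Suppose $p_g\geq2$. Let $c\in F^2H^3(\cX,\C)\cap H^3(\cX,\Q(2))^-$. Then $c$ restricts to zero in
$H^3(f^{-1}(Z_\tau),\C)^-=H^2(Z_\tau,V_\C)$ for every $\tau\in\C\setminus\{0,1728\}$.
\end{prop}
\begin{pf}
As $c\in F^2$, it comes from a class in the algebraic hypercohomology
$\mathbb H^3(\cX,\Omega^{\geq2}_\cX)$. Let $\ol c\in H^1(\cX,\Omega^2_\cX)$ be the image of that
class. Since $\cX=\cC\times_\bM\bE$, we have $\Omega^1_{\cX/\bE}=f^*\cQ$. This gives a map
\begin{equation}\label{proj}
H^1(\cX,\Omega^2_\cX)\lra H^1\bigl(\cX,f^*{\textstyle\bigwedge^2}\cQ\bigr)\lra
H^0\bigl(\cC,{\textstyle\bigwedge^2}\cQ\ot R^1f_*\O_\cX\bigr).
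\end{equation}
The last group is zero by Prop.\,\ref{vanish}, because $R^1f_*\O_\cX=L^{-1}$.

It is enough to show that the pull-back $c_\tau$ of $c$ to $\wt Z_\tau\times E_\tau$ vanishes. Since
$\iota^*c=-c$, it lies in $H^2(\wt Z_\tau,\C)\ot H^1(E_\tau,\C)$. The projection of this space to
$H^2(\wt Z_\tau,\C)\ot H^1(E_\tau,\O)$ is induced by the map of complexes
\[
\Omega^\bullet_{\wt Z_\tau\times E_\tau}\lra\Omega^\bullet_{\wt Z_\tau}\boxtimes\O_{E_\tau},
\]
which is compatible with $\Omega^\bullet_\cX\to\Omega^\bullet_{\cX/\bE}$. As $\wt Z_\tau$ is affine,
the projection of $c_\tau$ is therefore represented by the element of
$H^0(\wt Z_\tau,\Omega^2)\ot H^1(E_\tau,\O)$ obtained by restricting the image of $\ol c$ under
\eqref{proj}. So it is zero, that is,
\[
c_\tau\in H^2(\wt Z_\tau,\C)\ot H^{1,0}(E_\tau).
\]
Being real, $c_\tau$ lies also in $H^2(\wt Z_\tau,\C)\ot H^{0,1}(E_\tau)$. Hence $c_\tau=0$.
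\end{pf}

\section{The image of the regulator on $K_1$ of an elliptic surface}\label{main-sect}
We can now prove our main result.

\begin{thm}\label{main}
Let $\cX\to\cC\to S$ be a full family of elliptic surfaces as in \S\ref{not-sect}.
\begin{enumerate}
\item[{\rm(1)}] Suppose $p_g\geq2$. Then for very general $s\in S$ the group $\NS(X_s)$ has rank $2$,
the $12\chi$ elements $\reg(\xi_a)$ are linearly independent over $\Q$, and
\[
\reg\bigl(H^3_\cM(X_s,\Q(2))\bigr)=
\bigl(\C^\times\ot\NS(X_s)_\Q\bigr)\op\bigoplus_{a=1}^{12\chi}\Q\cdot\reg(\xi_a).
\]
\item[{\rm(2)}] Let $p_g$ be arbitrary. For $s$ outside a proper closed real analytic subset
$S^\flat\subset S$, the elements $\reg_\R(\xi_a)$ span a subspace of dimension $\min(12\chi,N)$ in the
$N$-dimensional space $J_\R(H_s)$.
\end{enumerate}
\end{thm}

The upper bound in (1) comes from the following statement about the total space.

\begin{prop}\label{total}
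For a full family with $p_g\geq2$, the group $H^3_\cD(\cX,\Q(2))^-$ is spanned over $\Q$ by the
elements $\reg(\xi_a)$.
\end{prop}
\begin{pf}
Choose a finite set $T\subset\C$ containing $0$ and $1728$ such that, over $\C\setminus T$, the
sheaves $R^bj_*V$ are locally constant with stalks $H^b(Z_\tau,V)$. By Prop.\,\ref{H01} they vanish
there for $b=0,1$. Put $Z:=j^{-1}(T)_{\mathrm{red}}$ and $\cC':=\cC^\circ\setminus Z$. The Leray
spectral sequence of $j$ gives
\begin{equation}\label{leray}
H^1(\cC',V)=0,\qquad H^2(\cC',V)\hookrightarrow H^2(Z_\tau,V)\quad(\tau\in\C\setminus T).
\end{equation}

Let $D:=\cX\setminus\cU$. The group $H^2_D(\cX)$ is spanned by the classes of the components of $D$,
which are fixed by $\iota$. Hence, by \eqref{minus} and \eqref{leray},
\[
H^2(\cX)^-\subset H^2(\cU)^-=H^1(\cC^\circ,V)\subset H^1(\cC',V)=0 .
\]
In view of \eqref{DB}, it remains to show that every $c\in F^2H^3(\cX,\C)\cap H^3(\cX,\Q(2))^-$ is a
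$\Q$-linear combination of the classes $\cl(\xi_a)$.

By Prop.\,\ref{H2} and \eqref{leray}, $c$ vanishes on $f^{-1}(\cC')$. The divisor $Z$ is smooth
because $\varphi$ is smooth. So, up to the factor $(2\pi\sqrt{-1})^2$, the class $c|_\cU$ lies in the
image of the Gysin map
\[
H^1(f^{-1}(Z))^-(-1)\lra H^3(\cU)^- .
\]
Now $H^1(f^{-1}(Z))^-=H^0(Z,V)$ is pure of weight $1$. Indeed it embeds, by restriction, into the sum
of the $H^1$ of finitely many fibers of $f$, one for each component of $Z$. Thus $c|_\cU$ is a real
class in $F^2$ of a pure Hodge structure of weight $3$. Hence $c|_\cU=0$, and $c$ comes from
$H^3_D(\cX,\Q(2))^-$.

The singular locus of $D$ has codimension $2$ in $\cX$. By {\bf(F3)} the smooth locus of $D$ consists
of $12\chi$ copies of $\G_m\times S$, on which $\iota$ inverts the first factor. Therefore
\[
H^3_D(\cX,\Q(2))^-\hookrightarrow\bigoplus_aH^1(\G_m\times S,\Q(1))^-
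=\bigoplus_a\Q\cdot\frac{dt_a}{t_a}.
\]
The Betti class of $\xi_a$ with supports in $D$ maps to $\pm dt_a/t_a$. So these classes span
$H^3_D(\cX,\Q(2))^-$, as required.
\end{pf}

\noindent{\it Proof of Theorem \ref{main}.}
(1) The family comes from a family $\cX_0\to S_0$ over a countable algebraically closed subfield
$k\subset\C$. Suppose that $s$ lies on no proper subvariety defined over $k$, so that it defines an
embedding $k[S_0]\subset\C$. Let $\xi\in H^3_\cM(X_s,\Q(2))$. It is defined over a finitely generated
$k[S_0]$-subalgebra $A\subset\C$. After inverting one element of $A$ we may assume that
$\Spec A\to S_0$ is smooth. Put $S':=\Spec(A\ot_k\C)$. The pull-back $\cX'\to S'$ is again a full
family. The inclusion $A\subset\C$ gives a point $s'\in S'$ over $s$, and $\xi$ is the restriction to
the fiber over $s'$ of an element of $H^3_\cM(\cX',\Q(2))$. Applying Prop.\,\ref{total} to $\cX'$ and
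restricting to this fiber, we find
\[
\reg(\xi-\iota^*\xi)\in\sum_a\Q\cdot\reg(\xi_a).
\]
Thus the image of the regulator is the direct sum of $J(H^2(X_s)^+)$ and $\sum_a\Q\cdot\reg(\xi_a)$.
In particular its intersection with $J(H_s)$ is countable. A nonzero divisor class in $H_s$ would
contribute a copy of $\C^\times\ot\Q$ to this intersection. So $\NS(X_s)_\Q=H^2(X_s)^+$.

By \eqref{kerQ}, the elements $\reg(\xi_a)$ are dependent only if some nonzero element of
$H^\circ_{s,\Q}$ lies in $F^2$. Over a small ball in $S$ there are countably many nonzero rational
flat sections. Each of them lies in $F^2$ only along a proper analytic subset, by
Prop.\,\ref{GM} (2). This proves (1).

\medskip

(2) Consider the subspaces
\[
K_s:=F^2\cap\ol{F^2},\qquad M_s:=F^2+\ol{F^2}
\]
of $H^\circ_{s,\C}$. Let $\rho_s:\R^{12\chi}\to J_\R(H_s)$ be the map defined by the elements
$\reg_\R(\xi_a)$. By \eqref{kerR} its kernel has dimension $\dim_\C K_s$. By \eqref{dims},
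\[
\mathrm{codim}\,M_s=N-12\chi+\dim K_s=\dim_\R\mathrm{Coker}\,\rho_s .
\]
Let $S^\flat$ be the locus where $\dim K_s$ is not minimal. It is a proper closed real analytic
subset, and on its complement $K$ and $M$ are $C^\infty$ vector bundles. We have to show that either
$K=0$ or $M=H^\circ_\C$.

Assume $M\neq H^\circ_\C$. By \eqref{ext} we have $H^\circ_\C=F^1+\ol{F^2}$, so $M$ does not contain
$F^1$. By Prop.\,\ref{GM} (1) there are an index $i\leq N$ and a nonempty open set on which
$e_i\notin M/F^2$. Let $\omega$ be a $C^\infty$ section of $K$ on this open set. The subbundle
$\ol{F^2}$ is antiholomorphic, so
\[
\nabla_i\omega\in\ol{F^2}\subset M .
\]
On the other hand $\nabla_i\omega\equiv\omega(r_i)e_i\bmod F^2$; this congruence extends to
$C^\infty$ sections of $F^2$ because both sides are linear over functions. Hence $\omega(r_i)=0$, and
so $\nabla_i\omega\in F^2\cap\ol{F^2}=K$. Since $K=\ol K$, the bundle $K$ is also stable under the
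derivative along $\partial/\partial\ol u_i$. Therefore the restriction of $K$ to a $u_i$-disc is a
flat subbundle contained in $F^2$. By Prop.\,\ref{GM} (2) it is zero.
\hfill$\square$

\begin{cor}\label{main-cor}
Let $\cX\to\cC\to S$ be a full family of elliptic surfaces.
\begin{enumerate}
\item[{\rm(1)}] If $q\leq\chi+1$, then
$\reg_\R:H^3_\cM(X_s,\Q(2))\ot\R\to H^{1,1}(X_s,\R(1))$ is surjective for all $s\notin S^\flat$.
\item[{\rm(2)}] If $q\geq\chi+2$, then this map is not surjective for very general $s$. Its cokernel
has dimension at least $2(q-\chi-1)$, with equality if moreover $s\notin S^\flat$.
\end{enumerate}
\end{cor}
\begin{pf}
The decomposable elements span $J_\R(H^2(X_s)^+)$, and $N-12\chi=2(q-\chi-1)$. So (1) follows from
Theorem \ref{main} (2). If $q\geq\chi+2$, then $p_g\geq3$. By Theorem \ref{main} (1) the image in
$J_\R(H_s)$ is then spanned by the $12\chi$ elements $\reg_\R(\xi_a)$, and Theorem \ref{main} (2)
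gives the case of equality.
\end{pf}

\begin{rem}{\rm
Theorem \ref{main} concerns the image of the regulator. It does not bound the kernel, so we do not
claim that the $\xi_a$ generate $H^3_\cM(X_s,\Q(2))$ modulo decomposables. Also, the very general
points in the proof are generic over $\ol\Q$. Hence Cor.\,\ref{main-cor} (2) does not conflict with
Beilinson's conjectures for surfaces over number fields.
}\end{rem}

\section{Examples}\label{ex-sect}
\subsection{Existence of full families}\label{moduli-sect}
An elliptic surface in our sense is the same as a finite morphism $C\to\bM$ which is \'etale over
$j=\infty$. By Riemann's existence theorem, such a morphism is deformed by deforming it independently
near each ramification point (compare \cite{SB}). At a point of index $n$ it has the form
$z\mapsto z^n$ in an \'etale chart of $\bM$, and its universal deformation is
\[
z\longmapsto z^n+b_{n-2}z^{n-2}+\cdots+b_0 .
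\]
There are $N$ parameters in all. For general values of them the function $j$ has $N$ distinct critical
values in $\C\setminus\{0,1728\}$, and these are then local coordinates on the moduli stack. On the
dense open substack where this holds, labeling the critical points, the nodal fibers and the branches
at the nodes is a finite \'etale cover. Every connected affine \'etale chart of this cover carries a
full family. Thus Theorem \ref{main} applies to a very general point of each component of the moduli
stack.

Elliptic surfaces exist for all $\chi\geq2$ and $q\geq0$. It suffices to pull back a rational elliptic
surface with $12$ nodal fibers along a cover $C\to\P^1$ of degree $\chi$ and genus $q$ which is
unramified over the singular fibers.

\subsection{Some numerical cases}
\begin{exmp}{\rm
Let $\chi\geq3$, and let $X$ be the elliptic surface over $\P^1$ defined by
\[
y^2=4x^3-g_2(t)x-g_3(t),
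\]
where $g_2$ and $g_3$ are very general polynomials of degrees $4\chi$ and $6\chi$. Modulo
decomposables the image of the regulator is $\Q^{12\chi}$. Outside a proper real analytic subset, the
real regulators span $H^{1,1}(X,\R(1))$, which has dimension $10\chi$.
For $\chi=2$, the case of K3 surfaces, the line bundles $L^{-1}(r_i+r_k)$ are trivial. So
Prop.\,\ref{vanish} fails there, and our argument gives no upper bound.
}\end{exmp}

\begin{exmp}{\rm
Let $\chi=2$ and $q\geq1$. There are $24$ nodal fibers. For a very general member outside $S^\flat$
we obtain the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$&$p_g$&$h^{1,1}$&rank of $\mathrm{Im}(\reg)$ modulo decomposables&$\dim\mathrm{Coker}(\reg_\R)$\\
\hline
1&2&22&24&0\\
2&3&24&24&0\\
3&4&26&24&0\\
4&5&28&24&2\\
5&6&30&24&4\\
\hline
\end{tabular}
\end{center}
For $q=3$, and more generally for $q=\chi+1$, the elements $\reg_\R(\xi_a)$ form a basis of
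$J_\R(H)$. The real regulator then defines a $\Q$-structure on this space.
}\end{exmp}

\section{Appendix : Odd sections on a cover of $\bM$}\label{app-sect}
We keep the notation of \S\ref{fam-sect}. The lemma below, used in the proof of Prop.\,\ref{H01},
depends only on Prop.\,\ref{vanish}.

\begin{lem}\label{app-lem}
Suppose $p_g\geq2$. Let $p:B\to\bM$ be a finite morphism from a smooth projective connected curve, and
let $E$ be a vector bundle on $B$ whose dual is nef. Then for $b=0,1$ the bundle
$\bigwedge^b\cQ\boxtimes E$ on $\cC_B=\cC\times_\bM B$ has no nonzero odd section.
\end{lem}
\begin{pf}
The morphism $p$ is finite and flat, so $p_*E$ is a vector bundle on $\bM$. It is the same as a
$\G_m$-equivariant vector bundle on $\A^2\setminus0$. The sections of the latter form a graded
reflexive module over the polynomial ring $\C[g_2,g_3]$, and such a module is free. Hence
\[
p_*E\cong\bigoplus_\nu\O(k_\nu).
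\]
By adjunction each summand gives a nonzero map $p^*\O(k_\nu)\to E$. Since the dual of $E$ is nef and
$p^*\O(1)$ has positive degree, we have $k_\nu\leq0$.

By base change, the direct image on $\cC$ of the pull-back of $E$ to $\cC_B$ is
$\varphi^*p_*E=\bigoplus L^{k_\nu}$. The involution $\epsilon$ acts on it through the element
$-1\in\G_m$, that is, by $(-1)^{k_\nu}$ on the $\nu$-th summand. Therefore
\[
H^0\bigl(\cC_B,{\textstyle\bigwedge^b}\cQ\boxtimes E\bigr)^-=
\bigoplus_{k_\nu\ \mathrm{odd}}H^0\bigl(\cC,L^{k_\nu}\ot{\textstyle\bigwedge^b}\cQ\bigr).
\]
All the odd $k_\nu$ are negative, so the right hand side vanishes by Prop.\,\ref{vanish}.
\end{pf}

\end{document}
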